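# Optimal rates of convergence to the Barenblatt solution for fractional diffusion in the fast range

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the rate at which solutions of two nonlinear fractional diffusion equations in $\mathbb R^N$ approach the Barenblatt solution, in uniform relative error. For the fractional $p$-Laplacian evolution equation with $2N/(N+s)<p<2$, the rate is $t^{-\min\{1,\beta\}}$, where $t^\beta$ is the self-similar length, with a logarithmic loss if $\beta=1$. It holds in a class that contains all bounded, compactly supported, nonnegative data, and the exponent is optimal in that class. For the fractional porous medium equation with $(N-2s)/N<m<1$, the optimal rate after centering is $1/t$. Apart from borderline parameters, it holds whenever the relative error is finite. We also prove a mass concentration comparison for radial solutions of the first equation, and conservation of mass at $p=2N/(N+s)$ for every $s$.

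## 1. Introduction

For $0<s<1$ and $p>1$, the fractional $p$-Laplacian is
$$\mathcal L_{s,p}f(x)=P.V.\int_{\mathbb R^N}\frac{\Phi(f(x)-f(y))}{|x-y|^{N+sp}}\,dy,\qquad \Phi(z)=|z|^{p-2}z .$$
We study nonnegative solutions in $\mathbb R^N$ of the fractional $p$-Laplacian evolution equation (FPLE)
$$u_t+\mathcal L_{s,p}u=0,\qquad p_c:=\frac{2N}{N+s}<p<2, \tag{1.1}$$
and of the fractional porous medium equation (FPME)
$$u_t+\mathcal L_{s,2}(u^m)=0,\qquad N>2s,\quad \frac{N-2s}{N}<m<1. \tag{1.2}$$
These are the good fast diffusion ranges. We write both equations as $u_t+\mathcal Nu=0$, where $\mathcal Nu=\mathcal L_{s,p}(u^m)$ and either $m=1$ or $p=2$. The operator is homogeneous of degree $\mu=m(p-1)\in(0,1)$.

Vázquez developed the theory of the FPLE in [15, 16, 17]. In [16] for (1.1), and earlier in [13] for (1.2), he constructed the Barenblatt solution of unit mass,
$$U(x,t)=t^{-N\beta}F(xt^{-\beta}),\qquad \beta=\frac1{sp-N(1-\mu)},$$
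and proved that it attracts the solutions with the same mass. Those proofs give no rate.

For the classical fast diffusion equation, rates are the subject of a large theory, see [1, 5, 7, 10]. It relies on an explicit profile and, for the most part, on an entropy. In the fractional case $F$ is in general not explicit and no comparable entropy is known. Rates are available for the linear equation [14] and, in one dimension, for a different model with a gradient flow structure [4]. To our knowledge, none has been obtained for (1.1) or (1.2).

**Outline of results.** We measure the error by
$$\mathcal E(t)=\Big\|\frac{u(t)}{U(t)}-1\Big\|_{L^\infty(\mathbb R^N)} .$$
It controls $t^{N\beta(1-1/q)}\|u(t)-U(t)\|_q$ for all $1\le q\le\infty$.

• Our main result is Theorem 6.1. For the FPLE it gives
$$\mathcal E(t)\le C\,t^{-\min\{1,\beta\}},$$
with an extra factor $\log t$ if $\beta=1$. The admissible data include all bounded data with compact support, and the exponent is optimal in the admissible class. In the range $sp<1$, on which much of [17] concentrates, the rate is $1/t$.

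• For the FPME, Theorem 7.1 gives the optimal rate $1/t$ after a translation. Apart from borderline parameters, the only assumption is $u_0\le KF$, which says that the relative error is initially finite.

• Section 3 shows that the FPLE with $p<2$ preserves the order of mass concentrations between radially nonincreasing solutions. This takes the place of the entropy.

• Sections 2, 4 and 5 turn estimates for averages of $u-U$ into estimates for $\mathcal E$, with no loss in the rate.

• Section 8 proves conservation of mass at $p=p_c$. This was shown in [17] for $sp_c<1$ and posed there as an open problem in the remaining cases.

Several ideas come from earlier work. Concentration comparison is classical for local equations [12], and fractional versions are studied in [9, 19]. Trapping a solution between time shifts of $U$ is the method of Carrillo and Vázquez [5]. Doing so at the level of potentials is due to Kim and McCann [10]. The gain in Lemma 2.1 is a form of the "good term" of [3], and we use it in the spirit of the nonlinear maximum principles of [6].

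**Notations.** We put
$$n=N+sp,\qquad \gamma_*=\frac{sp}{1-\mu}>N,\qquad k=|x-y|^{-n},\qquad \langle x\rangle=1+|x|,$$
and $[f]=f(x)-f(y)$. Radial functions are also written as functions of $r=|x|$, and $\sigma_N=|\mathbb S^{N-1}|$. We write $f\prec g$ if $\int_{B_r}f\le\int_{B_r}g$ for all $r>0$; no rearrangement is involved. All constants may depend on $N,s,p,m$. Note that $sp\beta>1$.

## 2. Preliminaries. Comparison with a gain

### 2.1. Known facts

We use the following results from [16, 17] for the FPLE and from [8, 13, 18] for the FPME.

**(K1)** For $0\le u_0\in L^1\cap L^\infty$ there is a unique strong solution $u\in C([0,\infty);L^1)$. For positive times $u^m$ has finite Gagliardo energy, $u_t=-\mathcal Nu$ is locally bounded with values in $L^1$, and
$$(1-\mu)\,t\,u_t\le u. \tag{2.1}$$
The semigroup preserves order and mass, and is contractive in $L^1$. For the FPLE it is also contractive in $L^\infty$, so Lipschitz constants do not increase. Nontrivial solutions of the FPME are positive and classical for $t>0$.

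**(K2)** The profile $F$ is bounded, continuous, positive and radially nonincreasing, and $U(t+t_0)$ is a strong solution for every $t_0>0$. For solutions of the FPME of unit mass, $t^{N\beta}u(t^\beta\cdot,t)\to F$ in $L^1$ and uniformly.

**(K3)** *Aleksandrov's principle for the FPLE.* Let $\bar x$ be the reflection of $x$ across the boundary of a half-space. If $u_0(x)\le u_0(\bar x)$ in that half-space, the same holds for $u(t)$. Radially nonincreasing data give radially nonincreasing solutions.

Except for conservation of mass, (K1) and (K3) hold for the FPLE for all $1<p<2$.

If $u$ is a solution, so are $\theta u(x,\theta^{\mu-1}t)$ and $\theta^{N\beta}u(\theta^\beta x,\theta t)$ for $\theta>0$. Hence it is enough to consider unit mass. The Barenblatt solution of mass $M$ is $U_M(x,t)=MU(x,M^{\mu-1}t)$.

In self-similar variables, $v(x,\tau)=t^{N\beta}u(t^\beta x,t)$ with $\tau=\log t$, the equation reads
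$$\mathcal Pv:=v_\tau+\mathcal Nv-\beta\,{\rm div}(xv)=0 .$$
Put $D=-rF'$. The stationary equation and (2.1) give
$$\mathcal NF=\beta(NF-D),\qquad 0\le D\le\gamma_*F. \tag{2.2}$$
Consequently $F(r)\le CF(2r)$, $|tU_t|\le CU$, and $|U_M-U|\le C|M-1|\,U$ for $\frac12\le M\le2$. Moreover, if $u_0\le KF$, then
$$u(x,t)\le K\,U(x,1+K^{\mu-1}t)\le C_K\,U(x,t)\qquad\text{for } t\ge1. \tag{2.3}$$

### 2.2. The comparison lemma

**Lemma 2.1.** *Let $a,b\ge0$ be bounded and continuous in time with values in $L^1$. Assume that $a^m,b^m$ have finite energy, and that $a_t,b_t,\mathcal Na,\mathcal Nb$ are locally integrable in time with values in $L^1$. Define the gain*
$$\mathcal J(x,t)=\mu\int\max\{a(x),b(y)\}^{\mu-1}\,(b-a)_+(y)\,k\,dy .$$
*If $a\le b$ initially, and*
$$(a_t+\mathcal Na)-(b_t+\mathcal Nb)\le\mathcal J\quad\text{a.e. in }\{a>b\},$$
*then $a\le b$ at all later times. The same holds in self-similar variables, with $\mathcal Pa-\mathcal Pb$ on the left. If $m=1$, then $b$ may also contain an additive nonnegative $C^1$ function of time.*

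*Proof.* Suppose $a(x)>b(x)$ and $a(y)\le b(y)$, and put $\Lambda=\max\{a(x),b(y)\}$. Both $|[a^m]|$ and $|[b^m]|$ are at most $\Lambda^m$. Therefore
$$\Phi([a^m])-\Phi([b^m])\ge(p-1)\Lambda^{m(p-2)}(b^m-a^m)(y)\ge\mu\Lambda^{\mu-1}(b-a)(y).$$
Test with $\zeta=\min\{(a^m-b^m)_+/\epsilon,1\}$. The integrand in the double integral below is nonnegative, so we may keep only the above pairs and their mirror images:
$$\int\zeta\,(\mathcal Na-\mathcal Nb)=\frac12\iint\big(\Phi([a^m])-\Phi([b^m])\big)[\zeta]\,k\ \ge\int\zeta\,\mathcal J .$$
Letting $\epsilon\to0$ gives $\frac d{dt}\int(a-b)_+\le0$. The change to self-similar variables multiplies both sides of the hypothesis by the same factor. ∎

A first application is a global Lipschitz bound. Local estimates of this kind are studied in [11].

**Lemma 2.2.** *A solution of the FPLE with $0\le u\le1$ satisfies $\|\nabla u(t)\|_\infty\le Ct^{-1/(sp)}$.*

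*Proof.* Take $a=u$ and $b=u(\cdot+h)+|h|L(t)$, with $L=C_0t^{-1/(sp)}$. Then $a\le b$ whenever $|h|L\ge1$, in particular for small $t$. At the other times $a,b\le2$.

We have $\int_{B_\rho(x)}(b-a)\ge|h|(L-C/\rho)|B_\rho|$. With $\rho=2C/L$ this gives $\mathcal J\ge c|h|L^{1+sp}$, which exceeds $-|h|L'$ if $C_0$ is large. ∎

## 3. Comparison of concentrations

Let $z\ge0$ be bounded and radially nonincreasing, with $z^m$ locally Lipschitz away from the origin. Its flux through $\partial B_r$ is
$$Q_z(r)=\int_{B_r}\int_{B_r^c}[z^m]^{p-1}\,k\,dy\,dx .$$
It is finite and continuous in $r>0$, because $sp-(p-1)<1$. Testing $\mathcal Nz$ with $\int\chi(r)1_{B_r}\,dr$, $\chi\in C_c^\infty(0,\infty)$, shows that $\int_{B_r}\mathcal Nz=Q_z(r)$ when $\mathcal Nz\in L^1$. In particular,
$$\beta\sigma_N\,r^NF(r)=Q_F(r),\qquad \frac d{dt}\int_{B_r}U(t)=-\frac{\beta\sigma_N}t\,r^NU(r,t). \tag{3.1}$$

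**Theorem 3.1.** *Let $u,z$ be solutions of (1.1) whose initial data are Lipschitz, radially nonincreasing and of the same finite mass. Then $\sup_r\int_{B_r}(u-z)(t)$ is nonincreasing in time. In particular, $u(0)\prec z(0)$ implies $u(t)\prec z(t)$.*

*Proof.* (i) Put $w=u-z$ and $Z(r,t)=\int_{B_r}w$. Then $Z$ vanishes at $r=0$ and as $r\to\infty$, locally uniformly in $t$. Also $Z_t=Q_z-Q_u$, which is continuous by dominated convergence. Considering the maximum of $Z-\epsilon t$, we see that it suffices to prove
$$Q_u(r)\ge Q_z(r)\quad\text{whenever } r\in(0,\infty) \text{ maximizes } Z(\cdot,t).$$

(ii) In the flux we may replace $k$ by its spherical mean $\bar k(|x|,|y|)$. For $|x|<|y|$ this mean is nonincreasing in $|y|$. It is nondecreasing in $|x|$, because $|\cdot|^{-n}$ is subharmonic away from the origin.

For $\epsilon,L>0$ and $|x|<r<|y|$, set
$$\Gamma(x,y)=(p-1)\,([u]+\epsilon)^{p-2}\min\{\bar k,L\}.$$
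Since $p<2$ and $u$ is radially nonincreasing, $\Gamma$ has the same two monotonicity properties. Concavity of the power $p-1$ gives
$$\int_{B_r}\int_{B_r^c}\Big(([u]+\epsilon)^{p-1}-([z]+\epsilon)^{p-1}\Big)\min\{\bar k,L\}\ \ge\ \int_{B_r}A_1w-\int_{B_r^c}A_2w ,$$
where $A_1(x)=\int_{B_r^c}\Gamma\,dy$ and $A_2(y)=\int_{B_r}\Gamma\,dx$ are bounded and nonnegative.

(iii) The superlevel sets of $A_1$ are annuli $\{\rho<|x|<r\}$. On each of them, $\int w=Z(r)-Z(\rho)\ge0$. The superlevel sets of $A_2$ are annuli $\{r<|y|<\rho\}$. On each of them, $\int w=Z(\rho)-Z(r)\le0$.

By the layer-cake formula the right-hand side in (ii) is nonnegative. Let $\epsilon\to0$ and then $L\to\infty$. ∎

## 4. The profile at infinity

Put $G(r)=\int_{B_r}F^\mu$. The two regimes below were found in [13, 16]. The threshold $\mu n=N$ is the exponent $p_1$ of [16, 17] for the FPLE, and is $m_1=N/(N+2s)$ for the FPME. We derive the precise form that we need.

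**Lemma 4.1.** *(a) If $\mu n<N$, then $F\asymp\langle x\rangle^{-\gamma_*}$.*

*(b) If $\mu n\ge N$, then as $r\to\infty$,*
$$rG'(r)=o(G(r)),\qquad sp\beta\,r^nF(r)\sim G(r),\qquad r^{-sp}F(r)^{\mu-1}\to0 .$$
*Moreover, $G$ is bounded if $\mu n>N$.*

*In both cases $\int_{B_r^c}F\asymp r^NF(r)$ for $r\ge1$.*

*Proof.* Fix $\ell\le1/2$ and split $Q_F(r)$ at $|x|=\ell r$. By (2.2), the part with $|x|>\ell r$ is at most $C_\ell r^{N-sp}F(r)^\mu$. For $|x|<\ell r$ we have
$$F(x)^\mu-F(r)^\mu\le[F^m]^{p-1}\le F(x)^\mu,\qquad \int_{B_r^c}k\,dy=(1+O(\ell))\frac{\sigma_N}{sp}\,r^{-sp}.$$
Also $G(r)-G(\ell r)\le C_\ell r^NF^\mu$. Hence (3.1) yields
$$|sp\beta\,r^nF-G|\le C\ell\,G+C_\ell\,r^NF^\mu. \tag{4.1}$$
Since $r^NF^\mu\le CG$, we get $F\le Cr^{-n}G$, and then $(G^{1-\mu})'\le Cr^{N-1-\mu n}$. On the other hand, (2.2) gives $F\ge c\langle x\rangle^{-\gamma_*}$.

If $\mu n<N$, integration gives $G\le Cr^{n-\gamma_*}$ for $r\ge1$, which proves (a).

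If $\mu n>N$, it shows that $G$ is bounded. If $\mu n=N$, then $\gamma_*=n$, and the lower bound for $F$ gives $G\to\infty$. In both cases
$$r^NF^\mu/G\le Cr^{N-\mu n}G^{\mu-1}\to0 .$$
Together with (4.1), this proves (b). The last assertion follows from (a), or from the slow variation of $G$ in case (b). ∎

In case (b) we also need a pointwise bound for $F'$. We obtain it by starting from an inequality between $F$ and a fixed dilation of $F$, and letting the flow shrink the dilation to the identity.

**Lemma 4.2.** *If $\mu n\ge N$, then $\operatorname{ess\,liminf}_{r\to\infty}D(r)/F(r)\ge n$.*

*Proof.* (i) Fix $0<\gamma<n$ and put $\nu=\beta(sp-(1-\mu)\gamma)$. This is positive, since $(1-\mu)n\le sp$.

Take a smooth $\chi$ with $\chi(\xi)=\xi(1-\xi)$ on $[0,1]$, negative for $\xi>1$ and constant for $\xi\ge2$. For small $z_0,h_0>0$ put
$$g(z)=m\gamma z_0\,\chi(z/z_0),\qquad h=h_0e^{-\nu\tau},\qquad f(x)=F(e^hx),\qquad V^m=f^m+h\,g(f^m).$$
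We have $|g(z)|\le Cz$, $|g'|\le C$ and $|g''|\le C/z_0$.

We claim that $V\le F$ for all $\tau\ge0$. Granting this, divide by $h$ and let $\tau\to\infty$. We get $D\ge\gamma F(1-F^m/z_0)$ for a.e. large $r$, which proves the lemma.

Since $f\le F$, the inequality $V>F$ can hold only where $\xi:=f^m/z_0<1$. This region recedes to infinity as $z_0\to0$. At $\tau=0$ the claim is true for small $z_0$, because
$$(1+m\gamma h_0)\,\frac{F(e^{h_0}r)^m}{F(r)^m}\longrightarrow(1+m\gamma h_0)e^{-mnh_0}<1 .$$
By Lemma 2.1 with $a=V$ and $b=F$, it remains to show that $\mathcal PV\le\mathcal J$ where $\xi<1$.

Below, $o(1)$ denotes a quantity that is uniformly small once we choose first $h_0$ and an auxiliary number $\ell$ small, and then $z_0$ small.

(ii) Write $g'=g'(f(x)^m)$ and $q=[g(f^m)]/[f^m]$. The weak formulation gives
$$\mathcal NV=(1+hg')^{p-1}\mathcal Nf+E,\qquad E=\int\Phi([f^m])\big\{(1+hq)^{p-1}-(1+hg')^{p-1}\big\}k\,dy .$$
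Here $E\in L^1$, since $|q-g'|\le C|[f^m]|/z_0$ and $f^m$ has finite energy.

Let $d=-x\cdot\nabla f\in[0,\gamma_*f]$. Then $\mathcal Nf=e^{sph}\beta(Nf-d)$. Where $\xi<1$ we have $g'=m\gamma(1-2\xi)$ and, up to errors $O(h^2f)$,
$$V=f+h\gamma(1-\xi)f,\qquad V_\tau=-\nu h\big(\gamma(1-\xi)f-d\big),$$
$$-x\cdot\nabla V=d+h\gamma\big(1-(1+m)\xi\big)d .$$
Inserting these and using the value of $\nu$, we find
$$\mathcal PV=hf\Big\{N\beta\big(sp+(p-1)g'\big)-(\nu+N\beta)\gamma(1-\xi)\Big\}-h\beta\gamma(1+m-2\mu)\xi d+E+O(h^2f). \tag{4.2}$$
The term containing $d$ is nonpositive.

(iii) We now estimate $E-\mathcal J$. For $|y|>\ell|x|$, both $|[f^m]|/f(x)^m$ and $|q-g'|$ are at most $C_\ell\min\{1,|x-y|/|x|\}$. This region contributes at most $C_\ell hf^\mu|x|^{-sp}=o(1)hf$ to $E$.

On $\Omega=B_{\ell|x|}$ we have $f(x)/f(y)=o(1)$ and $k=(1+o(1))|x|^{-n}$. Also $q=q_0(y)+o(1)$ there, where $q_0=g(f^m)/f^m$ is bounded. By Lemma 4.1,
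$$|x|^{-n}G(\ell|x|)=(sp\beta+o(1))f(x).$$
Therefore
$$E=(p-1)h\,|x|^{-n}\int_\Omega F^\mu\,(g'-q_0)\,dy+o(1)hf .$$

For $y\in\Omega$ the maximum in $\mathcal J$ equals $F(y)$. Moreover $|F-V|\le ChF$, and
$$\mu F^{\mu-1}(F-V)=F^\mu-f^\mu-(p-1)h\,q_0F^\mu+O(h^2F^\mu).$$
Since $rG'=o(G)$,
$$\int_\Omega(F^\mu-f^\mu)=G(\ell|x|)-e^{-Nh}G(e^h\ell|x|)=h\,(N+o(1))\,G(\ell|x|).$$
It follows that
$$\mathcal J\ge h\,|x|^{-n}\int_\Omega F^\mu\big(N-(p-1)q_0\big)dy-o(1)hf .$$
The terms with $q_0$ cancel in the difference, and we obtain
$$E-\mathcal J\le sp\beta\big((p-1)g'-N+o(1)\big)hf .$$

(iv) Combining this with (4.2) gives
$$\mathcal PV-\mathcal J\le-\beta\gamma\Big\{\mu n\,\xi+(1-\mu)(n-\gamma)(1-\xi)-o(1)\Big\}hf\le0\qquad\text{for }0<\xi<1. \qquad ∎$$

## 5. From averages to the relative error

Fix a nonzero $\omega\in C_c^\infty(B_1)$ with $0\le\omega\le1$, and put
$$\phi_{x,\ell}(y)=\omega\Big(\frac{y-x}{\ell\langle x\rangle}\Big),\qquad 0<\ell\le\tfrac14 .$$

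**Proposition 5.1.** *Let $v$ solve $\mathcal Pv=0$ for $\tau\ge0$, with $0\le v\le KF$, and put $w=v-F$. Let $\eta(\tau)>0$ decrease to zero, with $\eta(0)=1$ and $\eta'\ge-\eta$. Assume the following for all $\tau\ge0$.*

**(W1)** *For every $\ell$ and every finite $R$, and also for $R=\infty$ if $\mu n<N$,*
$$\Big|\int\phi_{x,\ell}\,w\Big|\le C_{\ell,R}\,\eta\,\langle x\rangle^NF(x)\qquad\text{for }|x|<R .$$

**(W2)** *If $\mu n\ge N$, then for every $\vartheta>0$ and $r\ge r_\vartheta$ there is a weight $0\le\psi\le F^{\mu-1}1_{B_r}$ with*
$$\int\psi F\ge(1-\vartheta)G(r),\qquad\Big|\int\psi\,w\Big|\le C_\vartheta\,\eta\,G(r).$$

*Then $|w|\le C\eta F$. The constant depends only on $K$, the function $\eta$ and the constants in (W1) and (W2).*

*Proof.* We may assume $K\ge2$. We compare $v$ with the barriers $\theta F$, where $\theta=1\pm\varepsilon(\tau)\ge0$,
$$0\le-\varepsilon'\le\varepsilon,\qquad \varepsilon\ge A\eta,$$
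and $A$ is large. Suppose that $v$ and $\theta F$ are at most $LF$, with $1\le L\le K$. For either sign, the condition of Lemma 2.1 is
$$-\varepsilon'F-|\theta-\theta^\mu|\,\beta(D-NF)\le\mathcal J, \tag{5.1}$$
and $b-a=\varepsilon F\mp w$. The left side of (5.1) is at most $C\varepsilon F$.

(i) *The far region, when $\mu n\ge N$.* Restrict the integral in $\mathcal J$ to $|y|<\ell|x|$. There the maximum is at most $LF(y)$, so (W2) gives
$$\mathcal J\ge\mu L^{\mu-1}\big((1+\ell)|x|\big)^{-n}G(\ell|x|)\big((1-\vartheta)\varepsilon-C_\vartheta\eta\big).$$
Given $\vartheta_0\in(0,\frac12)$, choose $\ell,\vartheta$ small and then $R,A$ large. By Lemmas 4.1 and 4.2, for a.e. $|x|\ge R$,
$$\mathcal J\ge(1-\vartheta_0)\,sp\beta\,\mu L^{\mu-1}\varepsilon F,\qquad D-NF\ge(1-\vartheta_0)\,sp\,F .$$
Thus (5.1) holds for $|x|\ge R$ provided that
$$-\varepsilon'\le(1-\vartheta_0)\,sp\beta\,\big(\mu L^{\mu-1}\varepsilon+|\theta-\theta^\mu|\big). \tag{5.2}$$

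(ii) *The remaining region.* This is $B_R$ if $\mu n\ge N$, and the whole space otherwise. In both cases $F^{\mu-1}\langle x\rangle^{-sp}\ge c>0$ there.

On the support of $\phi_{x,\ell}$ we have $F(y)\asymp F(x)$ and $(b-a)_+\ge\phi_{x,\ell}(b-a)$. So (W1) gives
$$\mathcal J\ge c\,\ell^{-sp}\,(\varepsilon-C'_{\ell,R}\,\eta)\,F(x),$$
with $c$ independent of $\ell$. Choose this $\ell$ small and then enlarge $A$. Then (5.1) holds in this region.

(iii) *Choice of the barriers.* If $\varepsilon\le\varepsilon_*$ and $L=1+\varepsilon_*$, the last bracket in (5.2) is at least $(1-C\varepsilon_*)\varepsilon$. Since $sp\beta>1$, we can fix $\vartheta_0$ and $\varepsilon_*$ so small that (5.2) then follows from $-\varepsilon'\le\varepsilon$. This fixes $A$.

Take $\tau_1$ with $A\eta(\tau_1)\le\varepsilon_*$. First use $L=K$ and
$$\varepsilon=\max\{\varepsilon_*,\ \varepsilon_1e^{-\lambda_1(\tau-\tau_1)}\},\qquad \lambda_1=\tfrac12\mu K^{\mu-1},$$
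with $\varepsilon_1=K-1$ for the upper barrier and $\varepsilon_1=1$ for the lower one. The barriers enclose $v$ at time $\tau_1$, and (5.2) holds. Hence $|w|\le\varepsilon_*F$ from some time $\tau_2$ on.

Now use $L=1+\varepsilon_*$ and $\varepsilon=\varepsilon_*\eta(\tau)/\eta(\tau_2)$ for $\tau\ge\tau_2$. This gives the result. ∎

## 6. The optimal rate for the FPLE

We consider data with the following property, for some $R\ge1$:

**(A$_R$)** $\quad u_0(x)\le u_0(\bar x)$ in every half-space that does not meet $B_R$.

It holds whenever $u_0=f+g$, with $f\ge0$ supported in $B_R$ and $g\ge0$ radially nonincreasing. Put $\lambda=\min\{1,\beta\}$ and
$$\varrho(t)=t^{-\lambda}\quad\text{if }\beta\ne1,\qquad\varrho(t)=\frac{1+\log t}t\quad\text{if }\beta=1 .$$

**Theorem 6.1.** *Let $N\ge1$, $0<s<1$ and $p_c<p<2$. Let $u$ solve the FPLE with a datum of unit mass that satisfies $0\le u_0\le KF$ and (A$_R$). Then*
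$$\Big\|\frac{u(t)}{U(t)}-1\Big\|_\infty\le C\,\varrho\big(t/R^{1/\beta}\big)\qquad\text{for }t\ge R^{1/\beta},$$
*with $C=C(N,s,p,K)$. In this class the exponent $\lambda$ cannot be improved, even for $\|u(t)-U(t)\|_1$.*

*Proof.* The idea is to trap $u$ in concentration between two time shifts of $U$. At each dyadic time we replace $u$ by radial functions and keep track of the cost.

(i) *Radial envelopes.* If $|x'|\ge|x|+2R$, the bisecting hyperplane of $x$ and $x'$ is at distance at least $R$ from the origin. So (K3) gives $u(x',t)\le u(x,t)$.

Rescale so that a given time $t_*\ge4$ becomes $1$. The gap $2R$ becomes $\delta=2Rt_*^{-\beta}$, which we assume small. By (2.3) and Lemma 2.2, the rescaled solution satisfies $u\le CF$ and $|\nabla u|\le C$ for $\frac12\le t\le2$. At any such time define
$$\underline u(r)=\inf_{|x|\le r}u,\qquad\overline u(r)=\sup_{|x|\ge r}u .$$
These functions are nonincreasing and $C$-Lipschitz. They satisfy $\underline u\le u\le\overline u\le CF$ and $\overline u(r+\delta)\le\underline u(r)$.

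Put $H(r)=r^NF(r)$ and
$$S_r(f)=\int_{B_r}f\quad\text{if }r\le1,\qquad S_r(f)=-\int_{B_r^c}f\quad\text{if }r>1 .$$
For functions of equal mass, $f\prec g$ means that $S_r(f)\le S_r(g)$ for all $r$. By Lemma 4.1, $|S_r(F)|\le CH(r)$. We claim that
$$|S_r(\overline u-\underline u)|\le C\delta H(r). \tag{6.1}$$
For $r\le1$ this follows from $\overline u-\underline u\le C\delta$. For $r>1$ it follows from
$$\int_r^\infty\big(\overline u(\rho)-\overline u(\rho+\delta)\big)\rho^{N-1}d\rho\le\int_r^{r+\delta}\overline u\,\rho^{N-1}d\rho+C\delta\int_r^\infty\overline u\,\rho^{N-2}d\rho .$$
In particular, both envelopes have mass $1+O(\delta)$.

(ii) *The initial trap.* We show that there is $B=B(K)\ge2$ such that, for small $\delta$,
$$U(B)\prec u(1)\prec U(1/B). \tag{6.2}$$

The envelope $\underline u$ at time $1$ is radially nonincreasing, lies below $CF$ and has mass at least $1/2$. Hence $\int_{B_r}u(1)\ge c\min\{1,r^N\}$.

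Next, let $z$ be the solution whose initial datum is the lower envelope of $u(1/2)$, and let $M\in[\frac12,1]$ be its mass. Then $\sup_r\int_{B_r}(z(0)-U_M(\epsilon))\to0$ as $\epsilon\to0$. Theorem 3.1 gives $z(1/2)\prec U_M(1/2)$. Therefore
$$\int_{B_r^c}u(1)\ge\int_{B_r^c}z(1/2)\ge\int_{B_r^c}U_M(1/2)\ge c\int_{B_r^c}F .$$

Since also $u(1)\le CF$, the ratio $\int_{B_r}u(1)\big/\int_{B_r^c}u(1)$ is comparable to $\Theta(r)=\int_{B_r}F\big/\int_{B_r^c}F$. By Lemma 4.1,
$$\frac{r\Theta'}\Theta=\frac{\sigma_NH(r)}{\int_{B_r}F\,\int_{B_r^c}F}\ge c>0 .$$
So for large $B$ the ratio lies between $\Theta(rB^{-\beta})$ and $\Theta(rB^\beta)$. This is (6.2).

(iii) *One step.* Suppose $U(T_+)\prec u(1)\prec U(T_-)$ with $T_\pm\in[1/B,B]$. We claim that there is $C_1=C_1(K)$ such that, for small $\delta$ and $0\le t\le1$,
$$U(T_++t+C_1\delta)\prec u(1+t)\prec U(T_-+t-C_1\delta). \tag{6.3}$$

For $T\in[\frac1{2B},B+2]$ and $M\in[\frac12,2]$, formulas (3.1) and (2.2) give
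$$\partial_TS_r(U(T))\asymp-H(r),\qquad|S_r(U_M(T)-U(T))|\le C|M-1|H(r). \tag{6.4}$$
Thus an error $O(\delta H(r))$ in $S_r$ can be absorbed by a time shift of size $O(\delta)$, uniformly in $r$.

Let $z$ be the solution starting from either envelope of $u(1)$, and let $M$ be its mass. By (6.1) and (6.4), the relation
$$U_M(T_++t+C\delta)\prec z(t)\prec U_M(T_-+t-C\delta)$$
holds at $t=0$. By Theorem 3.1 it holds for all $t\ge0$.

The function $u(1+t)$ lies between the two solutions $z(t)$. Hence $S_r(u(1+t))$ lies between the two values of $S_r(z(t))$. A second use of (6.4) gives (6.3).

(iv) *Iteration.* Fix $\delta_0$ small enough for the previous steps, with $C_1\delta_0\le1/(2B)$. Put
$$t_j=2^j(2R/\delta_0)^{1/\beta},\qquad\delta_j=\delta_02^{-j\beta}.$$
Apply (ii) at $t_*=t_0$, and then (iii) at each $t_*=t_j$. After each rescaling the parameters obey
$$T_\pm^{(j+1)}=\tfrac12\big(T_\pm^{(j)}+1\pm C_1\delta_j\big).$$
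They remain in $[1/B,B]$, and
$$|T_\pm^{(j)}-1|\le C2^{-j}\Big(1+\sum_{i<j}2^{i(1-\beta)}\Big)\le C\varrho(2^j).$$

Pass to self-similar variables, counting $\tau$ from $\log t_0$. Put $\eta(\tau)=\varrho(e^\tau)$ and $w=v-F$. We have proved
$$\Big|\int_{B_r}w\Big|\le C\eta H(r)\qquad\text{for all }r>0,\ \tau\ge0. \tag{6.5}$$
Moreover, (6.1) holds for $v(\tau)$ with $\delta=\delta_0e^{-\beta\tau}\le\eta$.

(v) *The relative error.* Let $\tilde\phi$ be the spherical mean of $\phi=\phi_{x,\ell}$. Since $\overline v-F$ is radial,
$$\int\phi\,w=\int(\phi-\tilde\phi)(v-\overline v)-\int_0^\infty\tilde\phi'(r)\Big(\int_{B_r}w\Big)dr .$$
By (6.1) and (6.5), both terms are at most $C_\ell\,\eta\langle x\rangle^NF(x)$ in absolute value. This is (W1).

For (W2) take $\psi=F^{\mu-1}1_{B_r}$. Integrating by parts and using (2.2) and (6.5), we get
$$\Big|\int\psi\,w\Big|\le C\eta\Big(r^NF(r)^\mu+\int_0^r\rho^{N-1}F^\mu\,d\rho\Big)\le C\eta\,G(r).$$
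Proposition 5.1 gives the estimate for $t\ge t_0$. For $R^{1/\beta}\le t\le t_0$ it follows from (2.3).

(vi) *Optimality.* The datum $u_0=F$ is admissible, and $\|U(t+1)-U(t)\|_1\ge c/t$ for large $t$. Also $\|U(\cdot-h,t)-U(t)\|_1\ge ct^{-\beta}$ for $h\neq0$ and large $t$. Hence a compactly supported datum and a translate of it cannot both have error $o(t^{-\beta})$. ∎

Without (A$_R$) we still obtain a power rate.

**Corollary 6.2.** *Every solution of (1.1) of unit mass with $0\le u_0\le KF$ satisfies $\mathcal E(t)=O(t^{-\lambda/(1+\lambda)})$.*

*Proof.* The datum lies between $u_01_{B_R}$ and $u_01_{B_R}+K\min\{F,F(R)\}$. Both satisfy (A$_R$), lie below $2KF$ and have mass $1+O(R^NF(R))$. After normalizing their masses, Theorem 6.1 gives, for large $R$,
$$\mathcal E(t)\le C\varrho(t/R^{1/\beta})+CR^NF(R).$$
Both $sp\beta$ and $(\gamma_*-N)\beta$ exceed $1$. So Lemma 4.1 gives $R^NF(R)\le CR^{-a/\beta}$ for some $a>1$. Take $R^{1/\beta}=t^b$ with $b$ slightly below $\lambda/(1+\lambda)$. ∎

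## 7. The optimal rate for the FPME

Here $p=2$ and $\mu=m$. If $m\ne m_1=N/(N+2s)$, Lemma 4.1 gives
$$F\asymp\langle x\rangle^{-N-\kappa},\qquad\kappa=\min\{2s,\gamma_*-N\}\in(0,2).$$

**Theorem 7.1.** *Let $u$ solve (1.2) with $m\ne m_1$, and let the datum have unit mass and satisfy $0\le u_0\le KF$. If $\kappa=1$, assume also that $\int_{B_r}x\,u_0$ is bounded in $r$. Put $x_0=\int x\,u_0$ if $\kappa>1$, and $x_0=0$ otherwise. Then there is $C=C(u_0)$ such that*
$$\Big\|\frac{u(\cdot+x_0,t)}{U(t)}-1\Big\|_\infty\le\frac Ct\qquad\text{for }t\ge1 .$$
*The rate cannot be improved by any choice of $x_0$.*

*Proof.* Translate so that $x_0=0$. Since $U(t+1)/U(t)=1+O(1/t)$, we may define the self-similar variables with $t+1$ in place of $t$. Then $v(0)=u_0$ and $v\le CF$. Put $w=v-F$.

(i) *The relative error tends to zero.* If $m>m_1$, then $G$ is bounded. In (W2) we may therefore use a weight $\psi\in C_c^\infty$ that does not depend on $r$. By (K2), both hypotheses of Proposition 5.1 hold for some $\eta\to0$.

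If $m<m_1$, then $j(r)=r^{\gamma_*}F(r)$ increases to a finite limit $j_\infty$. Consider
$$W(x,t)=t^{-1/(1-m)}|x|^{\gamma_*}u(x,t),$$
which equals $j(|x|t^{-\beta})$ when $u=U$. The first inequality in (2.3) gives $W\le j_\infty+o(1)$ as $t\to\infty$.

Fix $r_0$. By (K2), $W=j(r_0)+o(1)$ on $|x|=r_0t^\beta$. By (2.1), $W$ is nonincreasing in $t$, so $W\ge j(r_0)-o(1)$ for $|x|\ge r_0t^\beta$. For $|x|\le r_0t^\beta$ we use (K2) directly. Letting $r_0\to\infty$ proves the claim.

(ii) *The potential.* Write $\mathcal L=\mathcal L_{s,2}$, and let $P=\mathcal L^{-1}w$ be the Riesz potential of $w$. It is continuous in time with values in $C_0(\mathbb R^N)$. In the original variables, $\partial_t\mathcal L^{-1}u=-u^m$. Hence
$$\mathcal BP:=P_\tau-\beta x\cdot\nabla P-(N-2s)\beta P+a\,\mathcal LP=0,\qquad a=\frac{v^m-F^m}{v-F}\in[0,F^{m-1}].$$
In the original variables the first three terms form a single time derivative. So $\mathcal B$ satisfies the maximum principle for functions that vanish at infinity.

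The assumptions give, for $r\ge1$,
$$\Big|\int_{B_r}w(0)\Big|\le Cr^{-\kappa},\qquad\Big|\int_{B_r}y\,w(0)\Big|\le Cr^{1-\kappa},\qquad\int_{B_r}|y|^2|w(0)|\le Cr^{2-\kappa}.$$
Expand $|x-y|^{2s-N}$ to second order for $|y|<|x|/2$, and use $|w(0)|\le CF$ elsewhere. This yields
$$|P(x,0)|\le C\langle x\rangle^{2s-N-\kappa}. \tag{7.1}$$

(iii) *Barriers.* Let $\varepsilon(\tau)$ be continuous, with $|w|\le\varepsilon F$. Then $|a-mF^{m-1}|\le C\varepsilon F^{m-1}$. Using (2.2) and $\beta(2s-N(1-m))=1$, we find
$$\mathcal BF^m=F^m+(a-mF^{m-1})\,\beta(NF-D)\ge(1-C\varepsilon)F^m .$$

If $m<m_1$, the right side of (7.1) is comparable to $F^m$. In this case we set $\zeta=0$ and $\nu=2$.

If $m>m_1$, choose $\kappa'<2s$ and $\nu$ with $1<\nu<\kappa'\beta$, which is possible because $2s\beta>1$. Set
$$\zeta=(1+|x|^2)^{-(N-2s+\kappa')/2}.$$
Its decay exponent is less than $N$, so $|\mathcal L\zeta|\le C\langle x\rangle^{-2s}\zeta$, see [2, Lemma 2.1]. By Lemma 4.1(b), $a\,\mathcal L\zeta=o(\zeta)$ at infinity. Thus
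$$\mathcal B(e^{-\nu\tau}\zeta)=(\kappa'\beta-\nu+o(1))\,e^{-\nu\tau}\zeta\qquad\text{as }|x|\to\infty .$$
It follows that $\mathcal B(e^{-\nu\tau}\zeta)\ge-Ce^{-\nu\tau}F^m$ everywhere.

In both cases, let $\alpha$ solve
$$\alpha'+(1-C\varepsilon)\alpha=Ce^{-\nu\tau},\qquad\alpha(0)=1 .$$
Then $\alpha F^m+e^{-\nu\tau}\zeta$ is a supersolution, and (7.1) gives
$$|P|\le C\big(\alpha F^m+e^{-\nu\tau}\zeta\big). \tag{7.2}$$

(iv) *Conclusion.* Suppose $\alpha\le C\eta$, where $\eta=e^{-b\tau}$ and $0<b\le1$. For $\phi\in C_c^\infty$ we have $\int\phi\,w=\int P\,\mathcal L\phi$.

If $m>m_1$, the bound $\|P\|_\infty\le C\eta$ gives (W1), and it gives (W2) with the weights of step (i). If $m<m_1$, we use
$$|\mathcal L\phi_{x,\ell}(y)|\le C_\ell\langle x\rangle^N(\langle x\rangle+|y|)^{-N-2s},\qquad m\gamma_*=\gamma_*-2s<N .$$
Together with (7.2), these give $|\int\phi_{x,\ell}\,w|\le C_\ell\,\eta\langle x\rangle^{N-\gamma_*}$ for all $x$, which is (W1). In both cases Proposition 5.1 gives $|w|\le C\eta F$.

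By (i) we may start with $\varepsilon\to0$. Then $\alpha\le Ce^{-\tau/2}$, so we may take $\varepsilon=Ce^{-\tau/2}$. This new $\varepsilon$ is integrable, hence $\alpha\le Ce^{-\tau}$. Therefore $|w|\le Ce^{-\tau}F$.

Finally, take $u=U(t+1)$. For any $x_0$ we have $u(x_0,t)/U(0,t)\le(t/(t+1))^{N\beta}$, so the rate is optimal. ∎

## 8. Conservation of mass in the critical case

**Theorem 8.1.** *Let $N\ge1$, $0<s<1$ and $p=p_c$. Every semigroup solution of $u_t+\mathcal L_{s,p}u=0$ with $0\le u_0\in L^1(\mathbb R^N)$ conserves its mass.*

*Proof.* (i) Let $0\le u\le z$ be solutions. The masses of $u$ and of $z-u$ are both nonincreasing. So if $z$ conserves mass, $u$ does too. By this remark and the $L^1$ contraction, we may assume that $u_0$ is Lipschitz, compactly supported and radially nonincreasing.

(ii) Let $\varphi$ be a smooth cutoff, equal to $1$ in $B_1$ and to $0$ outside $B_2$. Put $u_r(x)=r^Nu(rx,t)$. Since $sp=N(2-p)$, scaling gives
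$$\Big|\frac d{dt}\int u\,\varphi(x/r)\,dx\Big|\le\iint|[u_r]|^{p-1}\,|[\varphi]|\,k .$$
The functions $u_r$ have bounded mass. As $r\to\infty$ they tend to zero in $L^1(|x|>\epsilon)$ for every $\epsilon>0$.

The pairs with $|x-y|\ge1/2$ contribute at most $C\int u_r^{p-1}\langle x\rangle^{-n}$. By Hölder's inequality this is bounded and tends to zero.

For the other pairs, $[\varphi]=0$ unless the segment from $x$ to $y$ lies in $\Omega=\{1/4<|x|<3\}$. By Hölder's inequality they contribute at most
$$C\,\|\nabla u_r\|_{L^1(\Omega)}^{p-1}\int_{|h|<1/2}|h|^{p-n}\,dh .$$
The last integral is finite because $s<1$. By radial monotonicity,
$$\|\nabla u_r\|_{L^1(\Omega)}\le Cu_r(1/4)\le C\int_{|x|>1/8}u_r\longrightarrow0 .$$
Both contributions are bounded in terms of the initial mass. Dominated convergence in time ends the proof. ∎

## 9. Comments and open problems

• For the FPLE, the optimal exponent is proved under (A$_R$). We expect it to hold for all $u_0\le KF$, where Corollary 6.2 gives a smaller one.

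• We do not know whether the logarithm at $\beta=1$ is necessary. Nor do we know whether a translation restores the rate $1/t$ when $\beta<1$, as it does for the FPME.

• The example that shows the optimality of $1/t$ is a time shift of $U$. We do not claim that this rate is attained by compactly supported data.

• Theorem 7.1 leaves out $m=m_1$ and the case $N=1$, $s\ge1/2$. The slow diffusion ranges $p>2$ and $m>1$ are not treated.

• Theorem 3.1 compares two radial solutions. We have not proved a comparison between a general solution and the solution with rearranged data.
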